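\documentclass[11pt,reqno]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Deadlines in Dynamic College Admissions:\\
A Short Proof of the Comparison with Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic admissions procedures may close before students have finished revising
their applications. Chen, Pereyra and Zhu compare such a procedure with deferred
acceptance. They show that, under straightforward behavior, the deadline makes
every student weakly more likely to obtain her first choice. If all colleges are
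acceptable and there are enough seats, it also makes her weakly more likely to be
unassigned and weakly less likely to obtain one of her other choices. Their proof
continues the procedure past the deadline and relies on a convergence theorem. We
prove the full result from one short induction that uses only the stability of
deferred acceptance. A second short induction recovers their supporting results
and lowers the number of rounds sufficient for convergence to the smaller of the
number of students and the number of colleges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Several college admissions systems, including procedures used in Brazil and in
Inner Mongolia, have let students apply, observe provisional cutoffs, and apply
again. Given enough time, students who always pursue their best attainable option
reach the outcome of student-proposing deferred acceptance (DA). In practice the
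application window closes at a fixed time, and the provisional assignment at that
time becomes final.

\citet{CPZ}, henceforth CPZ, model this situation as the time-constrained dynamic
mechanism (TCDM). Their main result, Proposition~3 in their paper and
Theorem~\ref{thm:main} below, compares each student's assignment probabilities
under TCDM and DA, for any deadline and any distribution of preferences. Its
substance is that a student who obtains her first choice under DA also obtains it
under TCDM. To prove this, CPZ let the mechanism run beyond the deadline. They use
the monotonicity of cutoffs to show that rejections are permanent, and they invoke
their Proposition~1, that the continued process ends at the DA matching. That
proposition rests in turn on the description of the unique stable matching as a
serial dictatorship and on an induction with several cases.

We show that one need not know where the process ends, or even that it ends. Fix
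a stable matching. Suppose that no student is applying to an option worse than her
assignment in this matching. Then anyone who applies to a student's assigned
college and outranks her must be assigned to that college too, or the matching
would be blocked. Such applicants are too few to fill the college. It therefore
stays within her reach, and the supposition holds again in the next round. This is
Lemma~\ref{lem:open}, and Theorem~\ref{thm:main} follows at once. The proof does
not use convergence, monotonicity of cutoffs, uniqueness of the stable matching,
serial dictatorship, or the assumption that colleges share a priority order.

We also shorten the proofs of the results that accompany the theorem. Under a
common priority order, a student who misses $d$ of the DA cutoffs settles at her
DA assignment by Round $d+1$ (Lemma~\ref{lem:settle}). This one statement replaces
both CPZ's convergence proof and the separate induction by which they identify the
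students whom the deadline never affects. It also improves their bound of $|I|$
rounds to $\min\{|I|,|C|\}$, where $|I|$ and $|C|$ are the numbers of students and
colleges. No result of CPZ is used in our proofs.

\paragraph{Related Literature.}
The idea behind Lemma~\ref{lem:open} is due to \citet{GS}. To prove that DA is
optimal for applicants (their Theorem~2), they show by induction that no applicant
is rejected by a college that she obtains in some stable matching. We adapt this
induction to a process in which students skip colleges. Our observation is that it
applies in every round and suffices by itself for the comparison at a deadline.

Several papers prove convergence for related processes. \citet{BH} introduce
straightforward strategies and show that they lead to the student-optimal stable
matching in their iterative mechanism. \citet{Gutin} study DA in one-to-one
markets when proposals that are certain to fail are skipped, and show that it
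terminates at the proposer-optimal stable matching. \citet{Celebi} obtains the
same limit when initially truthful students best respond to the previous period's
cutoffs in a repeated Boston mechanism. Deriving the first-choice comparison from
a theorem of this kind also requires identifying the process with TCDM and showing
that rejections are permanent. Our proof needs none of these three steps.

Lemma~\ref{lem:settle} builds on two ideas of CPZ. They prove convergence by
induction along the priority order, and in their Lemma~3 they count the colleges
that higher-priority students fill as TCDM runs. We count colleges in the fixed
stable matching instead, which removes the case distinctions and lets one
induction serve both purposes. Some elementary steps that follow the two lemmas
are the same as in CPZ, and we say so where they occur.

Section~\ref{sec:model} presents the model and the two lemmas.
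Section~\ref{sec:compare} states the comparisons with DA, and
Section~\ref{sec:conclusion} concludes. The appendix contains the proofs not given
in the text. The whole argument for the main theorem consists of
Section~\ref{sec:behavior} and the proof of Theorem~\ref{thm:main}.

\section{The model}\label{sec:model}

We use the model of CPZ. The sets $I$ of students and $C$ of colleges are finite
and nonempty, and college $c$ has $q_c\geq1$ seats. An \textbf{option} is a
college or the outside option $\emptyset$. Student $i$ ranks the options by a
strict order $\succ_i$, with weak version $\succeq_i$. Her \textbf{first choice}
is her highest-ranked college, and $c$ is \textbf{acceptable} to her if
$c\succ_i\emptyset$. \textbf{Universal acceptability} means that all students find
all colleges acceptable. \textbf{Sufficient aggregate capacity} means that
$\sum_c q_c\geq|I|$. Students have distinct scores $s_i>0$, and $j$
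\textbf{outranks} $i$ if $s_j>s_i$.

A \textbf{matching} $\mu$ gives each student $i$ an option $\mu(i)$ and places at
most $q_c$ students at each college $c$. It is \textbf{stable} if
$\mu(i)\succeq_i\emptyset$ for all $i$ and, whenever $c\succ_i\mu(i)$, it fills
$c$ with $q_c$ students who outrank $i$. The \textbf{cutoff} $f_c(\mu)$ is the
lowest score at $c$ if $c$ is full, and zero otherwise.

\subsection{Mechanisms}

\paragraph{Deferred acceptance (DA).}
Students apply to their acceptable colleges in order of true preference, moving on
after each rejection. At every step, college $c$ keeps the best $q_c$ among its
held and new applicants, or all of them if there are fewer. The outcome
$\mu^{DA}$ is stable \citep{GS}. Indeed, nobody applies to an unacceptable
college, and a college that $i$ prefers to $\mu^{DA}(i)$ has rejected her and from
then on holds $q_c$ students who outrank her. We use no other property of DA.

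\paragraph{The time-constrained dynamic mechanism (TCDM).}
In Round $t$, every student $i$ applies to one option $a_i^t$. Each college holds
its best Round-$t$ applicants, up to capacity, and all other students are
unassigned. The resulting matching $\mu^t$ and its cutoffs are announced. With a
deadline of $T\geq1$ rounds, the outcome is $\mu^{TCDM}=\mu^T$.

\subsection{Application behavior}\label{sec:behavior}

In Round 1 all options are \textbf{attainable}. In Round $t+1$, the options
attainable for $i$ are $\emptyset$ and the colleges $c$ with $s_i\geq f_c(\mu^t)$.

\begin{definition}[Straightforward strategy]
A student who was held by a college in the previous round applies to it again.
Any other student applies to her best attainable option.
\end{definition}

As in CPZ, all students follow this strategy, except when we consider a deviation
in Proposition~\ref{prop:converge}. The strategy does not refer to the deadline,
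so $a_i^t$ and $\mu^t$ are defined for all $t\geq1$.

Call college $c$ \textbf{closed} to $i$ in Round $t$ if at least $q_c$ students
who outrank $i$ apply to $c$ in that round. All other options, including
$\emptyset$, are \textbf{open} to her. Since $c$ holds its best applicants, it is
closed to $i$ exactly when $f_c(\mu^t)>s_i$. The rules can thus be restated as
follows.
\begin{itemize}
\item[(R1)] Student $i$ receives $a_i^t$ in Round $t$ if and only if it is open to
her in that round.
\item[(R2)] An option is attainable for $i$ in Round $t+1$ if and only if it is
open to her in Round $t$.
\end{itemize}

\begin{lemma}\label{lem:open}
Let $\mu$ be a stable matching. For every student $i$ and every Round $t$, we have
$a_i^t\succeq_i\mu(i)$, and $\mu(i)$ is open to $i$ in Round $t$.
\end{lemma}

\begin{proof}
Assume the statement for all rounds before $t$. The Round-$t$ application of any
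student $j$ was selected in some Round $u\leq t$ as her best attainable option.
The option $\mu(j)$ was attainable then, because $u=1$ or by (R2), so
$a_j^t\succeq_j\mu(j)$.

Now let $\mu(i)=c$ be a college. If $j$ outranks $i$ and $a_j^t=c$, then
$c\succeq_j\mu(j)$, and stability excludes $c\succ_j\mu(j)$, so $\mu(j)=c$. As $i$
takes one seat of $c$ under $\mu$, there are at most $q_c-1$ such students $j$.
Hence $c$ is open to $i$.
\end{proof}

\subsection{How many rounds are enough?}\label{sec:rounds}

This subsection is not needed for Theorem~\ref{thm:main}. Given a stable matching
$\mu$, let
\[
D(i)=\{c\in C: f_c(\mu)>s_i\},\qquad d(i)=|D(i)|.
\]
Thus $D(i)$ consists of the colleges that $\mu$ fills with students who outrank
$i$. By stability, it contains every option that $i$ prefers to $\mu(i)$.

\begin{lemma}\label{lem:settle}
Let $\mu$ be a stable matching. For every student $i$ and every Round $t\geq1$:
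\begin{itemize}
\item[(a)] if $t\geq d(i)$, all colleges in $D(i)$ are closed to $i$ in Round $t$;
\item[(b)] if $t>d(i)$, then $a_i^t=\mu^t(i)=\mu(i)$.
\end{itemize}
\end{lemma}

The reason is that the students who fill a college in $D(i)$ miss fewer cutoffs
than $i$ does. They have therefore settled by Round $d(i)$, and they close that
college to her. The lemma gives Propositions~1 and~2 of CPZ with a weaker
requirement on $T$.

\begin{proposition}\label{prop:converge}
The stable matching is unique, and no application changes after Round $|I|$. If
$T\geq\min\{|I|,|C|\}$, then $\mu^{TCDM}=\mu^{DA}$, and straightforward strategies
form a Nash equilibrium of TCDM under complete information.
\end{proposition}

\section{Comparisons with DA}\label{sec:compare}

\subsection{Ex-post comparisons}

By Lemma~\ref{lem:open}, whatever the deadline, each student is unassigned under
TCDM, receives her DA college, or does strictly better than under DA. One student
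can meet all three cases as the deadline varies.

\begin{example}
College $x$ has two seats, and colleges $y$ and $z$ have one each. Students
$i_1,\ldots,i_4$ are listed by decreasing score and find all colleges acceptable.
The first three rank the colleges $x,y,z$, while $i_4$ ranks them $y,z,x$. Their
applications are shown below, boxed when held.
\[
\begin{array}{c|ccc|cc}
 & \text{Round 1} & \text{Round 2} & \text{Round 3} & \mu^{DA}(i) & d(i)\\ \hline
i_1,i_2 & \boxed{x} & \boxed{x} & \boxed{x} & x & 0\\
i_3 & x & \boxed{y} & \boxed{y} & y & 1\\
i_4 & \boxed{y} & y & \boxed{z} & z & 2
\end{array}
\]
Student $i_4$ obtains her first choice if $T=1$, nothing if $T=2$, and her DA
college if $T=3$. That college is open to her throughout. Each student settles
exactly in Round $d(i)+1$. $\square$
\end{example}

When $T=1$, student $i_4$ gains while $i_3$ is unassigned. Lemma~2 of CPZ states
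that this pattern is general. It follows from Lemma~\ref{lem:open} by looking at
the highest-scoring student who gains.

\begin{lemma}\label{lem:gain}
If $\mu^{TCDM}(i)\succ_i\mu^{DA}(i)$, then TCDM leaves unassigned some student who
outranks $i$.
\end{lemma}

\subsection{Ex-ante comparisons}

We now hold scores and capacities fixed and let preferences vary over a domain of
profiles.

\begin{definition}
Student $i$ is \textbf{$T$-unconstrained} if $\mu^T(i)=\mu^{DA}(i)$ at every
profile in the domain.
\end{definition}

Let $r_i$ be one plus the number of students who outrank $i$. Let $\Sigma(k)$ be
the sum of the $k$ smallest capacities, with $\Sigma(0)=0$. The next statement is
Lemma~3 of CPZ, except that its first half needs no assumption on acceptability or
capacity.

\begin{lemma}\label{lem:unconstrained}
Let $T\leq|C|$. If $r_i\leq\Sigma(T)$, then $i$ is $T$-unconstrained. The converse
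holds if aggregate capacity is sufficient and the domain consists of all profiles
with universal acceptability.
\end{lemma}

Fix any probability distribution on the domain. For $M\in\{TCDM,DA\}$, let
$p^M_{i,l}$ be the probability that $M$ assigns $i$ to her $l$-th ranked college,
and let $p^M_{i,\emptyset}$ be the probability that $M$ leaves her unassigned.

\begin{theorem}[CPZ, Proposition 3]\label{thm:main}
For every deadline $T\geq1$ and every student $i$:
\begin{enumerate}
\item If $i$ is $T$-unconstrained, then $p^{TCDM}_{i,l}=p^{DA}_{i,l}$ for
$l=1,\ldots,|C|$, and $p^{TCDM}_{i,\emptyset}=p^{DA}_{i,\emptyset}$.
\item $p^{TCDM}_{i,1}\geq p^{DA}_{i,1}$.
\end{enumerate}
Under universal acceptability and sufficient aggregate capacity, moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item $p^{TCDM}_{i,\emptyset}\geq p^{DA}_{i,\emptyset}=0$.
\item $\sum_{l=2}^{|C|}p^{TCDM}_{i,l}\leq\sum_{l=2}^{|C|}p^{DA}_{i,l}$.
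\end{enumerate}
\end{theorem}

The proof uses Lemma~\ref{lem:open} alone. A student who obtains her first choice
under DA never applies below it and is never rejected by it.

For completeness, we include the comparison between consecutive deadlines, which
is Proposition~4 of CPZ.

\begin{proposition}\label{prop:deadline}
When the deadline moves from $T$ to $T+1$, each student's probability of obtaining
her first choice weakly falls, and the expected number of students placed at a
college other than their first choice weakly rises.
\end{proposition}

\subsection{College-specific priorities and eligibility}

CPZ discuss two extensions, and neither requires a new argument. Suppose first
that each college has its own strict priority order, and that stability,
attainability and closed colleges are defined using that order. The proofs of
Lemma~\ref{lem:open}, Theorem~\ref{thm:main} and Proposition~\ref{prop:deadline}
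compare students at only one college at a time. They remain valid with
``outranks'' read as ``outranks at that college.''

Suppose instead that the priority order is common, but that a student may apply to
and attend only the colleges for which she is eligible. Move her ineligible
colleges to the bottom of her ranking, below $\emptyset$. Neither mechanism ever
has her apply below $\emptyset$, so both run exactly as in the baseline model at
the modified profile. All the results above that do not assume universal
acceptability therefore carry over, with choices ranked among eligible colleges.

\section{Conclusions}\label{sec:conclusion}

Under straightforward behavior, a student's DA assignment is open to her in every
round. This fact alone yields the comparison of assignment probabilities at any
deadline and under any strict priorities. A common priority order adds a bound on
the time she takes to reach that assignment: one round more than the number of DA
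cutoffs that she misses. When there are far fewer colleges than students, this is
much smaller than a bound based on the number of students.

\appendix
\section*{Appendix}
\section{Omitted proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:settle}}]
Assume both parts for all students who outrank $i$.

(a) Let $c\in D(i)$, and let $j$ be any of the $q_c$ students with $\mu(j)=c$.
Then $j$ outranks $i$ and meets the cutoff of $c$, so
$D(j)\subseteq D(i)\setminus\{c\}$. Hence $d(j)<d(i)\leq t$, and (b) for $j$ gives
$a_j^t=c$. Thus $c$ is closed to $i$ in Round $t$.

(b) If $a_i^t\neq\mu(i)$, then $a_i^t\succ_i\mu(i)$ by Lemma~\ref{lem:open}, so
$a_i^t\in D(i)$. Then $t-1\geq d(i)\geq1$, and by (a) this college was closed to
$i$ in Round $t-1$. By (R1) and (R2), it did not hold her in that round and is not
attainable in Round $t$, a contradiction. So $a_i^t=\mu(i)$, and she receives this
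option because it is open to her.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:converge}}]
Let $\mu$ be any stable matching. Under $\mu$, the colleges in $D(i)$ admit
disjoint nonempty sets of students other than $i$, so $d(i)<|I|$. By
Lemma~\ref{lem:settle}(b), $a_i^t=\mu(i)$ for all $i$ and all $t\geq|I|$. Since
applications do not depend on the choice of $\mu$, the stable matching is unique.

Let $T\geq\min\{|I|,|C|\}$. For each $i$, either $T>d(i)$, or $T=d(i)$ and
$D(i)=C$. In the first case, $\mu^T(i)=\mu(i)$ by Lemma~\ref{lem:settle}(b). In
the second, $\mu^T(i)=\emptyset=\mu(i)$ by Lemma~\ref{lem:settle}(a).

The equilibrium argument is that of CPZ. The options open to a student depend only
on the applications of those who outrank her. By (R1), (R2) and induction on
rounds, a deviation by $i$ therefore changes no application of any student who
outranks $i$. Since $T\geq d(i)$, all colleges in $D(i)$ remain closed to her in
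Round $T$, and she cannot improve on $\mu(i)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gain}}]
Let $k$ be the highest-scoring student with $\mu^T(k)\succ_k\mu^{DA}(k)$. By
stability, $c=\mu^T(k)$ is a college that DA fills with $q_c$ students who outrank
$k$. Since $k$ takes a seat of $c$ under $\mu^T$, one of them, say $j$, has
$\mu^T(j)\neq c$. If $j$ were assigned to a college, Lemma~\ref{lem:open} would
give $\mu^T(j)\succ_j c=\mu^{DA}(j)$, contrary to the choice of $k$. So $j$ is
unassigned, and $s_j>s_k\geq s_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:unconstrained}}]
At any profile, DA fills the colleges in $D(i)$ with students who outrank $i$, so
$\Sigma(d(i))<r_i$. If $r_i\leq\Sigma(T)$, it follows that $d(i)<T$, and
Lemma~\ref{lem:settle}(b) applies.

For the converse, let $r_i>\Sigma(T)$. As in CPZ, give all students the same
ranking $c_1,c_2,\ldots,c_{|C|},\emptyset$, with colleges in order of weakly
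increasing capacity. By induction on $t\leq T$, the applicants to $c_t$ in Round
$t$ are the students $j$ with $r_j>\Sigma(t-1)$, and those among them with
$r_j\leq\Sigma(t)$ are held there from then on. So $\mu^T(i)=\emptyset$. But DA
assigns $i$ to a college, as shown in Part~3 of the next proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Part~1 is immediate from the definition. For the other parts, as in CPZ, it is
enough to compare the two outcomes at each profile.

\emph{Part 2.} Suppose that $\mu^{DA}(i)=c$ is $i$'s first choice. As $c$ is
acceptable, it is her best option. By Lemma~\ref{lem:open}, $a_i^T=c$ and $c$ is
open to her in Round $T$. By (R1), $\mu^{TCDM}(i)=c$.

\emph{Part 3.} If $\mu^{DA}(i)=\emptyset$, then universal acceptability and
stability imply that the other $|I|-1$ students fill every seat. This contradicts
$\sum_cq_c\geq|I|$.

\emph{Part 4.} Suppose that TCDM assigns $i$ to a college other than her first
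choice. By the two preceding paragraphs, DA assigns her to a college, and that
college is not her first choice.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:deadline}}]
The argument is essentially that of CPZ. Fix a profile. Held students apply again,
so the number of assigned students never falls, and a college that is closed to a
student stays closed to her. If $i$ holds her first choice in Round $T+1$, then it
is acceptable, she applied to it in Round~1, and it has been open to her in every
round. She therefore holds it in Round $T$ as well. Thus the extra round weakly
shrinks the set of students at their first choice and weakly raises the number of
assigned students. The number at other colleges therefore weakly rises. Taking
expectations gives both claims.
\end{proof}

\end{document}
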